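\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title[Shapes of periodic solutions]
{Arbitrary shapes for periodic solutions of the $N$-body problem with one light body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\D{\mathcal D}
\def\g{\mathfrak g}

\begin{document}

\begin{abstract}
Take three or more masses in the plane and any loop of centered configurations along which their potential is constant. We prove that, once a single arbitrarily light body is added, Newton's equations have a collision-free periodic solution in which the given masses follow this loop as closely as we please. In particular, every closed plane curve is approximately the common path of $n$ equal masses in a periodic solution of the $(n+1)$-body problem.
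\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In the figure eight solution three equal masses share one closed curve \cite{Moore}, \cite{CM}, and Newton's equations force the two lobes of that curve to be convex \cite{FM}. Which other shapes can a periodic solution have? This question has been asked for braids \cite{Moore}, \cite{Mont} and for curves \cite{Buck}, \cite{CGMS}. Here we show that one additional body, however light, makes every shape possible.

Fix $n\ge3$ positive masses $m_1,\dots,m_n$, called {\it heavy}, and put $U=\sum_{j<k}m_jm_k/r_{jk}$. Fix a permutation $\pi$ of the labels which preserves the masses, for example the identity, and write $(\pi Q)_j=Q_{\pi(j)}$. The additional body has label $0$ and mass $\mu$.

\begin{theorem}\label{main}
Let $\Gamma(\sigma)$ be a continuous path of planar configurations of the heavy bodies, with center of mass $0$ and with $U$ constant, such that $\Gamma(\sigma+1)=\pi\Gamma(\sigma)$. Let $\epsilon>0$. Then for every large $T$ there is a $\mu_0>0$ with the following property. For $0<\mu<\mu_0$ the Newtonian $(n+1)$-body problem has a collision-free solution with
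\begin{equation}\label{periodic}
q_0(t+T)=q_0(t),\qquad q_j(t+T)=q_{\pi(j)}(t)\quad(j\ge1),
\end{equation}
and $|q_j(t)-\Gamma_j(t/T)|<\epsilon$ for all $t$ and all $j\ge1$.
\end{theorem}

Every shape has one size at which $U=1$, so the theorem places no restriction on the loop of shapes. In the four-body problem, for instance, the heavy triangle can follow any loop on the shape sphere which avoids the three collision points. Taking $\Gamma$ constant, we see that any configuration can be held almost at rest forever.

\begin{corollary}\label{curves}
Let $\gamma:\R/\Z\to\R^2$ be any continuous closed curve and let $\epsilon>0$. For every large $n$ and every sufficiently small $\mu$, the problem of $n$ unit masses and one mass $\mu$ has a collision-free periodic solution, of some period $T$, in which
$$q_j(t)=q(t+jT/n)\quad(1\le j\le n),\qquad |q(T\sigma)-\gamma(\sigma)|<\epsilon .$$
\end{corollary}

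We have not been able to remove the light body from corollary \ref{curves}. Whether true choreographies are dense among closed curves remains open.

Earlier results prescribe a topological type, or give only approximate solutions. For strong forces every type of choreography occurs \cite{CGMS}. For three nearly equal Newtonian masses every free homotopy class of loops of shapes occurs \cite{MM}. Buck \cite{Buck} showed that most smooth space curves carry approximate solutions with many bodies. A different universality, for maps arising in restricted problems with many primaries, appears in \cite{GM}.

Our light body has speed of order $\mu^{-1/2}$. It bounces between the heavy bodies by near collisions, and so pushes them apart. Such messengers are used in \cite{Gerver} and \cite{Xia} to build non-collision singularities, and the pressure they exert is that of the adiabatic piston \cite{NS}. For the coding of near collisions see \cite{KK}, \cite{BM}, \cite{Bolotin}. What we add is the use of the itinerary as a control, and a way to close the controlled orbit exactly.

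In the final section we show that our conditions on the heavy motion are close to necessary.

\section{Preliminaries.}

We describe the motions which the light body can enforce, a control system which produces them, and a single flight of the light body.

\subsection{Notation.}
The plane is $\C$, and $a\wedge b={\rm Im}(\bar ab)$. A configuration of the heavy bodies is a collision-free $Q\in\C^n$ with $\sum m_jQ_j=0$. Velocities are written $V$. Gradients refer to the mass inner product $\langle A,B\rangle=\sum m_j{\rm Re}(\bar A_jB_j)$. Set
$$I=\langle Q,Q\rangle,\qquad K=\tfrac12\langle V,V\rangle,\qquad C=\langle iQ,V\rangle .$$
An {\it edge} is a pair $e=\{j,k\}$ of heavy bodies, and $r_e$ is its length. A non-collinear configuration is infinitesimally rigid: the vectors $\nabla r_e$ span the orthogonal complement of $iQ$.

\subsection{Admissible loops.}
A smooth path with $Q(t+T)=\pi Q(t)$ is {\it admissible} if there are smooth functions $\lambda_e(t)>0$ and a constant $H$ such that
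\begin{equation}\label{push}
\ddot Q=\nabla U+\sum_e\lambda_er_e\nabla r_e,
\end{equation}
\begin{equation}\label{LJ}
\ddot I=4H+2U .
\end{equation}
Equation (\ref{push}) is Newton's equation with an arbitrary repulsion added between each pair. Equation (\ref{LJ}) is the Lagrange--Jacobi identity. Averaging it gives $H<0$. We will deduce theorem \ref{main} from

\begin{theorem}\label{admissible}
Let $Q$ be admissible. Suppose that at some time $Q$ is not collinear and $d(IU^2)/dt\ne0$. Let $\epsilon>0$. Then for all small $\mu>0$ there is a collision-free solution satisfying (\ref{periodic}) with $|q_j(t)-Q_j(t)|<\epsilon$ for all $t$ and all $j\ge1$.
\end{theorem}

\subsection{Words and cycles.}\label{words}
Fix $H<0$. On the connected open set
$$\D=\{x=(Q,V):K<H+U\},$$
of dimension $4n-4$, put $w=\sqrt{2(H+U-K)}$. The kinetic energy of the light body will be about $w^2/2$. Let $X_e$ be the Hamiltonian vector field of $-r_ew$:
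\begin{equation}\label{field}
Q'=\frac{r_e}{w}V,\qquad V'=w\nabla r_e+\frac{r_e}{w}\nabla U .
\end{equation}
Along its orbits we measure physical time by the {\it clock} $t'=r_e/w$. The fields $X_e$ are analytic, preserve $C$, and commute with the rotation field $v=(iQ,iV)$.

For an admissible loop, equation (\ref{push}) gives $\ddot I=4K-2U+2\sum\lambda_er_e^2$. So (\ref{LJ}) says that $\sum\lambda_er_e^2=w^2$. Hence $x=(Q,\dot Q)$ solves
\begin{equation}\label{control}
x'=\sum_ea_e(s)X_e(x),\qquad a_e=\lambda_er_e/w>0,
\end{equation}
and its clock reads $t=s$, since $\sum a_er_e=w$.

A {\it word} $W$ is a finite sequence of {\it pieces} $(e,s)$, each consisting of an edge and a duration $s>0$. The trajectory of $W$ from $x$ follows each field $X_e$ in turn for its duration. Call its endpoint $\Phi_W(x)$. The pair $(x,W)$ is a {\it cycle} if $\Phi_W(x)=\pi x$. The {\it monodromy} $M=\pi^{-1}D\Phi_W(x)$ of a cycle is symplectic and fixes $v$. The cycle is {\it nondegenerate} if $\ker(M-1)=\R v$.

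Complete $C$ to local coordinates $(C,y)$, with $y\in\R^{4n-5}$. Since $C$ is conserved, the equation for nearby cycles is
\begin{equation}\label{closing}
G_W(x):=y(\pi^{-1}\Phi_W(x))-y(x)=0 .
\end{equation}
At a nondegenerate cycle the image of $M-1$ is $\ker dC$. So the restriction of $G_W$ to a hypersurface transverse to $v$ has a regular zero at $x$.

A block of consecutive pieces is {\it regular} if the derivative of $\Phi_W(x)$ with respect to the durations in the block has image $\ker dC$. These durations can then be used to restore (\ref{closing}) after any small change of the other data.

\subsection{Controllability Lemma.}

\begin{lemma}\label{controllable}
Let $Q$ be admissible. Let $J\subset(0,T)$ be an interval on which $Q$ is not collinear and $d(IU^2)/dt\ne0$. Then the derivatives of the endpoint $x(T)$ of (\ref{control}), with respect to variations of the $a_e$ supported in $J$, fill $\ker dC$.
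\end{lemma}

{\bf Proof.}
These derivatives fill the span of the vectors $X_e(x(s))$, $s\in J$, transported to time $T$ by the linearized flow. Let $(\delta Q,\delta V)$ be a solution of the linearized equation which is symplectically orthogonal to all these vectors. We must show that it is a multiple of $v$.

Orthogonality says that $\delta(r_ew)=0$ on $J$ for every $e$. Write $\delta w=-\alpha w$. Then $\delta r_e=\alpha r_e$, so by rigidity $\delta Q=(\alpha+i\beta)Q$, with $\alpha(s)$ and $\beta(s)$ real. Linearizing (\ref{control}), and using $\sum a_er_e=w$ and homogeneity, we get
$$\delta Q'=2\alpha V+\delta V,\qquad \delta V'=(i\beta-\alpha)V'+\alpha\nabla U .$$
The first equation gives $\delta V=(\alpha'+i\beta')Q+(i\beta-\alpha)V$. The second then becomes
\begin{equation}\label{adjoint}
(\alpha''+i\beta'')Q+2i\beta'V=\alpha\nabla U .
\end{equation}
Let $V_\perp$ be the component of $V$ orthogonal to $Q$ and $iQ$. By hypothesis $\langle\nabla U,V_\perp\rangle\ne0$. Pairing (\ref{adjoint}) with $V_\perp$ gives $\alpha=0$. Pairing it with $iV_\perp$ then gives $\beta'=0$. Thus $(\delta Q,\delta V)=\beta v$. QED

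\subsection{Two facts on orbits.}\label{orbits}
Consider finitely many analytic vector fields on an analytic manifold. By Nagano's theorem \cite{Nagano}, the orbit of a point under their flows is an immersed submanifold, and its tangent spaces are the values of the Lie algebra they generate. By Krener's theorem \cite{Krener}, there is a word with arbitrarily small positive durations at which the endpoint, as a function of the durations, is a submersion to the orbit.

\subsection{One flight.}\label{flight}
Put $\delta=\sqrt\mu$. We consider states of all $n+1$ bodies with energy $H$ and with center of mass at rest at $0$. For now we continue solutions through binary collisions by Levi-Civita's regularization, so that they depend continuously on their initial data.

An edge is {\it clear} if no third heavy body lies on its segment. Let $x$ range over a compact subset of $\D$ on which $e=\{j,k\}$ is clear. Fix $\varrho>0$ so that there all mutual distances, and the distances from the other bodies to the segment, exceed $10\varrho$. Write $r=r_e$ and $u=(Q_k-Q_j)/r$.

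A {\it departure from $j$} is a state with $|q_0-q_j|=\varrho$. Its {\it heavy part} $x=(Q,V)$ is defined by
$$Q_j=q_j+\mu q_0/m_j,\qquad V_j=\dot q_j+\mu\dot q_0/m_j,$$
and by $(Q_l,V_l)=(q_l,\dot q_l)$ for $l\ne j$. Define $\varphi$ by $q_0-q_j=\varrho e^{i\varphi}u$. Let $\psi$ be the angle from $q_0-q_j$ to $\dot q_0-\dot q_j$. The energy fixes $|\dot q_0-\dot q_j|$, so a departure is determined by $(x,\varphi,\psi)$.

To aim at body $k$, put $\rho=q_0-q_k$ and $c=\rho\wedge\dot\rho$. Let $|\varphi|\le\delta^{1/2}$ and $|\beta|\le R$. Write $S(x,\varphi,\beta)$ for the departure from $j$ on which $c=\delta\beta$ and $|\rho|$ is decreasing. In terms of $p=\delta\dot\rho$ its equations read $|p|^2=w^2+O(\delta)$ and $\rho\wedge p=\delta^2\beta$. For small $\delta$ they determine $p$ as a smooth function of $(x,\varphi,\beta,\delta)$. The velocity of the light body points at $q_k$ up to an angle $O(\delta)$. Therefore
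\begin{equation}\label{psi}
\psi=-\frac{r}{r-\varrho}\,\varphi+O(\delta)\qquad\hbox{at }S(x,\varphi,\beta).
\end{equation}
Since $\mu\dot q_0=\delta p+\delta^2V_k$, the total angular momentum of $S(x,\varphi,\beta)$ is $C(x)+O(\delta)$, with an error which is $O(\delta)$ in $C^1$ as a function of $x$.

\begin{lemma}\label{oneflight}
Fix $R$ and let $\delta$ be small. The solution starting at $S(x,\varphi,\beta)$ swings around body $k$ and reaches a departure from $k$ after a time $\delta r/w+O(\delta^{3/2})$. This departure depends continuously on $(x,\varphi,\beta)$. During the flight the heavy bodies move by $O(\delta)$, and $c=O(\delta)$. The new heavy part is
\begin{equation}\label{euler}
x^+=x+\delta X_e(x)+O(\delta^{3/2}).
\end{equation}
The new value of $\psi$ is $O(\delta^2)$. Finally $\rho=\varrho e^{i\theta}u$ at the end of the flight, where
\begin{equation}\label{angle}
\theta=2\arg(\kappa+im_k)+O(\delta^{1/2})\in(0,2\pi),\qquad |\kappa-w\beta|\le K_0 .
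\end{equation}
The constant $K_0$ does not depend on $R$. If the flight contains a collision then $\kappa=O(\delta)$.
\end{lemma}

{\bf Proof.}
Consider a time interval of length $O(\delta)$ during which $q_0$ stays $\varrho/2$ away from the heavy bodies other than $k$. Those bodies, and the center of mass of bodies $0$ and $k$, have bounded accelerations. Moreover
$$\ddot\rho=-m\rho/|\rho|^3+f,\qquad m=m_k+\mu,$$
with $f$ bounded independently of $R$. Since $\dot c=\rho\wedge f$, we have $c=\delta\beta+O(\delta)$, again independently of $R$.

While $|\rho|\ge\delta$, the transverse velocity $c/|\rho|$ is $O(1)$. As long as the radial speed is comparable to $1/\delta$ we also have $\int dt/|\rho|^2=O(1)$. So on the way in $\dot\rho$ changes only by $O(1)$, and $\rho$ reaches the circle $|\rho|=\delta$ along an almost straight line. The same holds on the way out.

Inside this circle put $h=|\dot\rho|^2/2-m/|\rho|$. On entry $h$ is asymptotic to $w^2/2\delta^2$. We have
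\begin{equation}\label{convex}
\frac{d^2}{dt^2}|\rho|^2=2h+|\dot\rho|^2+2\rho\cdot f .
\end{equation}
As long as $h$ stays within a factor $2$ of its value on entry, $d|\rho|^2/dt=O(1)$ in the disc. So (\ref{convex}) shows that the time spent there is $O(\delta^2)$ and that $\int|\dot\rho|^2dt=O(1)$. The path inside therefore has length $O(\delta)$, and $h$ changes by only $O(\delta)$. Hence these estimates hold until $\rho$ leaves the disc.

The Laplace vector $A=-ic\dot\rho-m\rho/|\rho|$ satisfies $\dot A=-i(\rho\wedge f)\dot\rho-icf$. So it changes by $O(\delta^2)$ inside the disc. Let $u_-$ and $u_+$ be the directions of $\dot\rho$ on entry and on exit, and let $\kappa=c|\dot\rho|$ on entry. Evaluating $A$ at the two times gives
$$(m-i\kappa)u_-=(-m-i\kappa)u_++O(\delta).$$
Since $u_-=u+O(\delta^{1/2})$, this proves (\ref{angle}). At a collision $c=0$, whence $\kappa=O(\delta)$. At the end of the flight $\sin\psi=c/(\varrho|\dot\rho|)=O(\delta^2)$.

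The light body has travelled a distance $r+O(\delta^{1/2})$, which gives the time of flight. Its initial momentum is $\delta wu+O(\delta^{3/2})$. In $x$ this momentum is counted with body $j$, and in $x^+$ it is counted with body $k$. This transfer is the term $\delta w\nabla r_e$ in (\ref{euler}). The remaining terms are the motion of the other heavy bodies, and of the center of mass of $0$ and $k$, during the flight. QED

\section{A good word for every loop.}

Lemma \ref{oneflight} says that a flight along $e$ is one step of Euler's method for $X_e$. A word will therefore tell the light body where to go. But the number of flights is an integer, so we cannot adjust it to close an orbit exactly. For that we need a nondegenerate cycle. We also need conditions which prevent collisions.

For $e=\{j,k\}$ put $\omega_e=(Q_j-Q_k)\wedge(V_j-V_k)$. A {\it wall} in $\D$ is a hypersurface $\omega_e=0$, or a hypersurface on which three given bodies are collinear. A cycle is {\it safe} if

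i) no endpoint of a piece lies on a wall, and

ii) along each piece $(e,s)$ the edge $e$ is clear and $\omega_e\ne0$.

\begin{proposition}\label{goodword}
Let $Q$ be as in theorem \ref{admissible}. There are safe nondegenerate cycles whose total clock time is arbitrarily close to $T$, and whose trajectories, parameterized by the clock, are arbitrarily close to $(Q,\dot Q)$.
\end{proposition}

We need two lemmas. Let $\g$ be the Lie algebra generated by the $X_e$, and set
$$\g_x=\{DY(x):Y\in\g,\ Y(x)=0\}.$$
This is a Lie algebra of Hamiltonian matrices which annihilate $v$. So the eigenvalues of each of its elements have the form $0,0,\pm\nu_1,\dots,\pm\nu_{2n-3}$. Call an element {\it free} if the $\nu_l$ are linearly independent over the rationals and its kernel has dimension one.

\begin{lemma}\label{free}
For a dense set of $x\in\D$, the algebra $\g_x$ contains a free element.
\end{lemma}

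{\bf Proof.}
We find such an element at a point of rest, and then continue it analytically.

Let $x_*=(Q,0)$ with $U(Q)=-2H$, so that $w^2=U$. Put $g_e=m_jm_k/r_e^3$. Let $X_*=\sum a_eX_e$, with the constant coefficients $a_e=g_er_e/w$ evaluated at $x_*$. Then $X_*(x_*)=0$. Differentiating $w\sum a_er_e$ twice shows that $DX_*(x_*)$ is the map $(\xi,\eta)\mapsto(\eta,L\xi)$, where $L$ is symmetric and
\begin{equation}\label{hessian}
\langle L\xi,\xi\rangle=2\sum_eg_e\,dr_e(\xi)^2-3\,dU(\xi)^2/U .
\end{equation}
The eigenvalues of $L$ are $0,\nu_1^2,\dots,\nu_{2n-3}^2$. If the $\nu_l$ are rationally independent then $DX_*(x_*)$ is free.

{\it The $\nu_l$ are independent for almost every $Q$.} This property is invariant under scaling. For a nonzero integer vector $(k_l)$, form the product of the sums $\sum k_l\nu_l$ over all signed permutations of the $\nu_l$. This is an analytic function of $Q$, and it suffices to show that it is not identically zero. We use induction on $n$. For two bodies (\ref{hessian}) equals $-g_e\,dr_e^2$, so $\nu_1\ne0$.

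For the inductive step, choose a centered configuration $\hat Q$ of the first $n-1$ bodies with independent exponents and with an inertia tensor which is not scalar. Place body $n$ at distance $d$ from its center, in the direction $u$, and let $d\to\infty$. Then $2n-5$ of the exponents tend to those of $\hat Q$. The kernel of the limiting form consists of the rotations of $\hat Q$, by an angle $\alpha$, and the relative displacements $z$ of body $n$. On this kernel (\ref{hessian}) equals
$$2m_nd^{-3}\sum_{j<n}m_j\big[(u\cdot z)^2+\alpha^2(u\cdot i\hat Q_j)^2\big]+O(d^{-4}).$$
The coupling to the other directions is $O(d^{-2})$, and it changes the small eigenvalues by $O(d^{-4})$. So the two new exponents are asymptotic to $c_1d^{-3/2}$ and $c_2(u)d^{-3/2}$. Here $c_1>0$ is constant, while $c_2$ is continuous and not constant. Choose $u$ so that $c_2/c_1$ is irrational. Suppose an integer relation holds along a sequence $d\to\infty$. Passing to the limit shows that the coefficients of the old exponents vanish. Then so do the other two. This completes the induction.

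Fix such a $Q$ which is neither collinear nor central.

{\it The values of $\g$ at $x_*$ fill $\ker dC$.} Let $E$ be the orthogonal complement of $Q$ and $iQ$. By rigidity the vectors $\nabla\log(r_e/r_f)$ span $E$. So the vectors $X_e/r_e-X_f/r_f$ span $0\times E$. Next,
$$\{r_ew,r_fw\}=\langle r_e\nabla r_f-r_f\nabla r_e,V\rangle .$$
Thus $\g$ contains the cotangent lifts of vector fields which span the distribution $E$ near $Q$. This is the standard contact distribution on the sphere $I={\rm const}$. So these fields and their brackets give all $(\xi,0)$ with $\xi\perp Q$. Finally, the space of values is invariant under $DX_*(x_*)$, and (\ref{hessian}) gives $\langle L\xi,Q\rangle=dU(\xi)$. This is nonzero for some $\xi\perp Q$, because $Q$ is not central. We thereby obtain $(0,Q)$, and from it $(Q,0)$.

Now choose $Y_1,\dots,Y_{4n-5}\in\g$ which are independent at $x_*$. Wherever they are independent they span $\ker dC$, so we can write $X_*(x)=\sum b_l(x)Y_l(x)$. Then
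$$B(x)=DX_*(x)-\sum b_l(x)DY_l(x)\in\g_x .$$
After multiplication by the Gram determinant of the $Y_l$, the matrix $B(x)$ is analytic on the connected set $\D$. Freeness means that countably many analytic functions of $x$ are nonzero, and all of them are nonzero at $x_*$. So $B(x)$ is free for almost every $x$. QED

\begin{lemma}\label{torus}
Suppose $\g_x$ contains a free element, and let $G_x$ be the connected group with Lie algebra $\g_x$. Let $M$ be a symplectic matrix which fixes $v$ and normalizes $\g_x$. Then there are $g\in G_x$, arbitrarily close to $1$, with $\ker(Mg-1)=\R v$.
\end{lemma}

{\bf Proof.}
Let $\mathcal G$ be the complex Zariski closure of $G_x$. It is connected and normalized by $M$, and every neighborhood of $1$ in $G_x$ is Zariski dense in it. The condition on $g$ is Zariski open. So it suffices to find one such $g$ in $\mathcal G$.

Let $B$ be the free element. Our space is the sum of the generalized kernel $E_0$ of $B$, which is a plane, and the eigenlines for the $\pm\nu_l$. The Zariski closure of $\exp(\R B)$ is a product $\mathcal T\times\mathcal U$. The torus $\mathcal T$ acts trivially on $E_0$, and by arbitrary scalars $\tau_l^{\pm1}$ on the eigenlines. The group $\mathcal U$ consists of the shears of $E_0$ which fix $v$. The stabilizer of $v$ in the symplectic group has rank $2n-3$, so $\mathcal T$ is a maximal torus of $\mathcal G$. Maximal tori are conjugate. Hence, after multiplying $M$ by an element of $\mathcal G$, we may assume that $M$ normalizes $\mathcal T$.

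Then $M$ preserves $E_0$ and permutes the eigenlines, taking opposite pairs to opposite pairs. A cycle of $p$ lines contributes the eigenvalue $1$ only if $M^p=1$ on those lines. If the cycle contains no opposite pair, multiplying $M$ by a generic element of $\mathcal T$ prevents this. If it contains an opposite pair, then $M^{p/2}$ exchanges the two lines. On their span it has trace $0$ and determinant $1$, so there $M^p=-1$. Finally we multiply by an element of $\mathcal U$ so that $M$ is a nontrivial shear on $E_0$. QED

{\bf Proof of proposition \ref{goodword}.}

{\it A cycle.} Apply lemma \ref{controllable} on two disjoint intervals. We get a finite-dimensional family of positive controls $a_e$ whose variations in either interval fill $\ker dC$. Divide $[0,T]$ into short cells. On each cell run through the edges one after another, giving $e$ the duration $\int_{\rm cell}a_e\,ds$. As the mesh tends to zero, the trajectories and clocks of these words converge to those of (\ref{control}). The convergence is $C^1$ in the initial point and the parameters. By the implicit function theorem we obtain a cycle close to $(Q,\dot Q)$ with two disjoint regular blocks. All later changes are arbitrarily small.

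{\it A nondegenerate cycle.} Using a regular block, move the initial point $x$ into the dense set of lemma \ref{free}. Lift the fields $X_e$ to the frame bundle of $\D$, and let $\mathcal O$ be the orbit of $(x,1)$. By section \ref{orbits}, the vertical tangent space of $\mathcal O$ at a point $(x',F)$ is $\g_{x'}F$. The lifted flows preserve $\mathcal O$, and $\pi$ permutes the $X_e$. Hence the monodromy of any cycle at $x$ normalizes $\g_x$.

Put in front of our word the short word which Krener's theorem gives for $\mathcal O$, and restore (\ref{closing}) with a regular block. The map from the durations to $(\Phi_W(x),D\Phi_W(x))\in\mathcal O$ is now a submersion. Also $\mathcal O$ contains $(\pi x,D\Phi_W(x)g)$ for every $g\in G_x$. So for each $g\in G_x$ near $1$ there is a nearby cycle at $x$ with monodromy $Mg$. By lemma \ref{torus}, some of these cycles are nondegenerate. Nondegeneracy persists under small changes, including the insertion of short pieces.

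{\it A safe cycle.} The intersection of two walls has codimension at least two. So does the set where $X_e$ is tangent to a collinearity wall or to the wall $\omega_e=0$. For the last assertion, note that $X_e\omega_e=r_e\tau_e/w$, where
$$\tau_e=(Q_j-Q_k)\wedge\big((\nabla U)_j-(\nabla U)_k\big)$$
is an analytic function of $Q$ alone, not identically zero since $n\ge3$.

For almost every nearby cycle with the same sequence of edges, condition (i) holds and each piece avoids these sets of codimension two. Indeed, the trajectory up to the start of the second regular block is determined by $x$ and the earlier durations. The manifold of cycles projects submersively to these data, because the second block is regular. For fixed durations only a null set of $x$ is bad, since flow maps are local diffeomorphisms. The rest of the trajectory is treated in the same way, going backward from $\pi x$ and using the first block.

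On such a cycle condition (ii) fails at only finitely many points. At each of them a piece with edge $e=\{j,k\}$ crosses exactly one wall, transversally. We claim that there is an edge $f$ which satisfies (ii) near that point, and such that $X_f$ crosses the wall in the same direction as $X_e$.

If a body $l$ is crossing the segment, take $f=\{j,l\}$. This works because the $Q$-components of $X_e$ and $X_f$ are positively proportional. If $\omega_e=0$, choose any third body $l$. For $f=\{j,l\}$ or $\{k,l\}$, the derivative $X_f\omega_e$ is $r_f\tau_e/w$ plus the contribution of the push $w\nabla r_f$. These contributions are positive multiples of $(Q_j-Q_k)\wedge(Q_j-Q_l)$ and of its negative, respectively. So one of them has the sign of $\tau_e$. This proves the claim.

Now stop $X_e$ a duration $\eta$ before each of these crossings. Follow $X_f$ for a fixed large multiple of $\eta$, which takes us across the wall, and then resume $X_e$. By transversality the new endpoint is a continuous function of the durations of the old word. It converges uniformly to the old endpoint as $\eta\to0$. Since the old word has a regular block, Brouwer degree gives nearby durations for which the new word satisfies (\ref{closing}). This cycle is safe and nondegenerate. QED

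\section{Proof of theorem \ref{main}}

We first prove theorem \ref{admissible}. Let $(\bar x,W)$ be a cycle given by proposition \ref{goodword}.

\subsection{Closing the orbit.}\label{closeorbit}
Replace each piece $(e,s)$ of $W$ by $\lfloor s/\delta\rfloor$ flights back and forth along $e$. After each piece insert at most two more flights, so as to obtain a walk $j_0,j_1,\dots,j_B$ on the heavy labels with $\pi(j_B)=j_0$. Extend it by $\pi(j_{b+B})=j_b$.

Because the cycle is safe, each edge is clear near the part of the trajectory where it is used. Each turn $j\to k\to l$ of the walk is of one of two kinds. Either $l=j$ and $\omega_{jk}$ is bounded away from zero, or $Q_j,Q_k,Q_l$ are bounded away from collinearity. In both cases the {\it required angle} $\theta^*\in(0,2\pi)$, from $Q_k-Q_j$ to $Q_l-Q_k$, is bounded away from $0$ and $2\pi$. We use one $\varrho$ for all edges. By (\ref{angle}) we can then fix $R$ so large that $\theta-\theta^*$ is negative at $\beta=R$ and positive at $\beta=-R$, and bounded away from zero in both cases.

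Let $\Sigma$ be a small closed ball about $\bar x$ in a hypersurface transverse to $v$. Choose it so that $\bar x$ is the only zero of $G_W$ in $\Sigma$. Our unknowns are
$$x_0\in\Sigma,\qquad |\varphi_b|\le\delta^{1/2},\qquad|\beta_b|\le R\qquad(b\in\Z/B\Z).$$
Define $x_1,\dots,x_B$ recursively as follows. Let $S_b=S(x_b,\varphi_b,\beta_b)$ be the departure from $j_b$ aimed at $j_{b+1}$. Let $S_b^+$ be the departure from $j_{b+1}$ which it reaches, and let $x_{b+1}$ be the heavy part of $S_b^+$. By (\ref{euler}) and Gronwall's inequality, the $x_b$ follow the trajectory of $W$ from $x_0$ to within $O(\delta^{1/2})$. The elapsed time follows its clock. This holds for all values of the $\varphi_b$ and $\beta_b$.

Measure $\varphi(S_b^+)$ from the direction of the next target $j_{b+2}$, choosing the continuous determination which equals $\theta-\theta^*+O(\delta)$. Consider the equations
\begin{eqnarray}
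\varphi(S_b^+)-\varphi_{b+1}&=&0\qquad(0\le b<B),\label{e1}\\
\psi(S_{b+1})-\psi(S_b^+)&=&0\qquad(0\le b<B),\label{e2}\\
y(\pi^{-1}x_B)-y(x_0)&=&0.\label{e3}
\end{eqnarray}
When $|\beta_b|=R$, the left side of (\ref{e1}) has the sign of $-\beta_b$. When $|\varphi_{b+1}|=\delta^{1/2}$, the left side of (\ref{e2}) has the sign of $-\varphi_{b+1}$, by (\ref{psi}). The left side of (\ref{e3}) is $G_W(x_0)+O(\delta^{1/2})$. So for small $\delta$ the linear homotopy from this system to $(-\beta_b,-\varphi_{b+1},G_W(x_0))$ has no zero on the boundary of the domain. The latter map has degree $\pm1$. Hence the system has a solution.

Equations (\ref{e1}) and (\ref{e2}) say that $S_b^+=S_{b+1}$. So the flights form one regularized solution. After relabeling, its final state is $S(\pi^{-1}x_B,\varphi_0,\beta_0)$. For fixed $y,\varphi_0,\beta_0$, the total angular momentum of such a state is a strictly increasing function of $C$, by section \ref{flight}. Total angular momentum is conserved, so (\ref{e3}) gives $\pi^{-1}x_B=x_0$. The solution therefore satisfies (\ref{periodic}), with a period close to $T$ in place of $T$.

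\subsection{Absence of collisions.}\label{nocollision}
A collision forces $\theta=\pi+O(\delta^{1/2})$, by lemma \ref{oneflight}. So there is none at a turn through three non-collinear bodies.

Suppose there is a collision with body $k$, at time $t_*$, in a turn $j\to k\to j$. Let $t_-<t_*<t_+$ be the nearest times at which $|q_0-q_j|=\varrho$. Put $\rho=q_0-q_k$, $D=q_j-q_k$, $r=r_{jk}$ and $\omega=\omega_{jk}$. We compute the change of $\arg\rho$ between $t_-$ and $t_+$ in two ways.

By (\ref{convex}), $|\rho|$ is monotone on each side of $t_*$, and $|t-t_*|=O(\delta|\rho|)$. Since $c(t_*)=0$ and $\dot c=O(|\rho|)$, we get $c=O(\delta|\rho|^2)$. Thus $d\arg\rho/dt=c/|\rho|^2=O(\delta)$. A regularized collision sends $\rho$ back along the ray on which it arrived. So the total change of $\arg\rho$ is $O(\delta^2)$.

On the other hand, at the times $t_\pm$ both $\rho\wedge\dot\rho$ and $(\rho-D)\wedge(\dot\rho-\dot D)$ are $O(\delta)$. For the second quantity, apply lemma \ref{oneflight} to the previous and the next encounter with body $j$. Subtracting gives
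$$D\wedge\dot\rho=(D-\rho)\wedge\dot D+O(\delta)=\varrho\,\omega/r+o(1).$$
At $t_\pm$ the vector $\rho$ has the direction of $\pm\dot\rho$, up to $O(\delta^2)$. So the angle from $D$ to $\rho$ is $\pm\delta\varrho\omega/(r^2w)+o(\delta)$. Between the two times $D$ turns through $2\delta(r-\varrho)\omega/(r^2w)+o(\delta)$. So the total change of $\arg\rho$ is
$$2\delta\omega/(rw)+o(\delta).$$
Since $\omega$ is bounded away from zero, this is a contradiction for small $\delta$.

The solution is thus collision-free. The scaling $q(t)\mapsto\ell q(\ell^{-3/2}t)$, with $\ell$ near $1$, makes its period exactly $T$. This proves theorem \ref{admissible}.

\subsection{Slow loops are admissible.}\label{slow}
Let $\Gamma$ be as in theorem \ref{main}. By scaling we may assume $U(\Gamma)=1$. We first make three uniformly small changes to $\Gamma$ inside $\{U=1\}$. They are made for $\sigma\in[0,1]$ and extended by $\pi$.

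First, make $\Gamma$ smooth and never central. This is possible because the central shapes form a semialgebraic set of codimension at least two in $\C P^{n-2}$. For $n=3$ there are five of them. In general, at a central shape the Hessian $\mathcal H$ of $\sqrt I\,U$ satisfies $\mathcal H(\xi)+\mathcal H(i\xi)>0$ for $\xi\ne0$, because $1/r$ is subharmonic in the plane. So its kernel contains no complex line, and the codimension is at least $n-2$.

Second, if $n\ge4$, make $\Gamma$ never collinear. The collinear shapes have codimension $n-2$. If $n=3$, arrange instead that the signed area has only simple zeros $\sigma_0$, and that near each of them $\Gamma(\sigma_0+\sigma)$ is the mirror image of $\Gamma(\sigma_0-\sigma)$ in the line of the bodies.

Third, let $\vartheta=\langle iQ,dQ\rangle/I$ be the Hopf connection form. Its curvature does not vanish. So near any point there are small loops in $\{U=1\}$ on which $\oint\vartheta$ is small, nonzero, and of either sign. By inserting repetitions of such loops at finitely many non-collinear points of $\Gamma$, we arrange that
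\begin{equation}\label{holonomy}
\Big|\int_0^\sigma\vartheta(\Gamma')\Big|<\epsilon'\qquad(0\le\sigma\le1),
\end{equation}
with $\epsilon'$ as small as we like. We may also assume that $I(\sigma)=I(\Gamma(\sigma))$ is not constant.

Now let $T$ be large. Move $\Gamma(\sigma)$ along the gradient line of $U$ on the sphere $I=I(\sigma)$, to the point $\Gamma_T(\sigma)$ at which
$$U=1+I''(\sigma)/2T^2 .$$
Since $\Gamma$ is never central, $\Gamma_T-\Gamma=O(T^{-2})$ with all derivatives. Define $\chi(\sigma)$ by
$$\chi'=c_0/I-\vartheta(\Gamma_T'),\qquad\chi(0)=0,$$
with the constant $c_0$ chosen so that $\chi$ has period $1$. By (\ref{holonomy}), $|\chi|<3\epsilon'$ for large $T$. Set
$$Q(t)=e^{i\chi(t/T)}\,\Gamma_T(t/T).$$
This loop is close to $\Gamma(t/T)$. It has constant angular momentum $c_0/T$, and it satisfies (\ref{LJ}) with $H=-1/2$.

It remains to check (\ref{push}). We have $\ddot Q=O(T^{-2})$ and $\ddot Q\perp iQ$. By rigidity, away from collinear configurations,
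$$\ddot Q=\sum_e\kappa_er_e\nabla r_e$$
with smooth coefficients $\kappa_e=O(T^{-2})$. For $n=3$ these coefficients are
$$\kappa_{jk}=\frac{m_j\ddot Q_j\wedge(Q_j-Q_l)}{(Q_j-Q_k)\wedge(Q_j-Q_l)} .$$
Our construction preserves the mirror symmetry near each collinear instant. So at that instant the accelerations lie along the line of the bodies, and the numerator vanishes. The denominator has a simple zero in $\sigma$. Hence the $\kappa_e$ are smooth and $O(T^{-2})$ there too. Thus (\ref{push}) holds with $\lambda_e=m_jm_k/r_e^3+\kappa_e$, which is positive for large $T$.

So $Q$ is admissible, and $IU^2$ is not constant along it.

\subsection{Conclusion.}
Theorem \ref{admissible}, applied to the loop of section \ref{slow}, proves theorem \ref{main}.

{\bf Proof of corollary \ref{curves}.}
After a translation and a small perturbation, $\gamma$ is a smooth immersion of mean zero whose only self-intersections are finitely many transverse double points $\gamma(a_l)=\gamma(b_l)$. For each large $n$, change the parameter by $O(1/n)$ in $C^2$ so that $n(a_l-b_l)\in\Z+1/2$ for every $l$.

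Place the bodies at $\gamma(s_j)$, where $s_j=s+j/n$. The distance $|\gamma(a)-\gamma(b)|$ is bounded below by a constant times the distance from $(a,b)$ to the union of the diagonal and the points $(a_l,b_l)$, $(b_l,a_l)$. The pairs $(s_j,s_k)$ form a lattice of mesh $1/n$ which stays $1/4n$ away from those points. Summing over this lattice gives
$$\Big|\frac{dU}{ds}\Big|\le\sum_{j<k}\frac{|\gamma'(s_j)-\gamma'(s_k)|}{|\gamma(s_j)-\gamma(s_k)|^2}=O(n^2\log n).$$
But $U$ is at least a constant times $n^2$, and it has period $1/n$ in $s$. Hence $U(s)/U(0)=1+O(\log n/n)$. The center of mass is $O(1/n)$.

Subtract the center of mass, and multiply the configuration by $U(s)/U(0)$. This makes the potential constant, and it moves each body by $O(\log n/n)$. Now apply theorem \ref{main} with $\sigma=ns$ and $\pi(j)=j+1$. QED

\section{Which other loops are limits}

Theorem \ref{admissible} applies to fast loops as well as slow ones. Its two equations are also necessary, except that the $\lambda_e$ may vanish, provided the light body does not store energy in a tight binary.

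\begin{theorem}\label{converse}
Take a sequence of collision-free $T$-periodic solutions with center of mass $0$ and with $\mu\to0$. Suppose that the heavy bodies converge uniformly to a collision-free loop $Q$, and that
$$\int_0^T\sum_{j\ge1}\frac{\mu m_j}{|q_0-q_j|}\,dt\to0 .$$
Then $Q$ satisfies (\ref{LJ}), and it satisfies (\ref{push}) with bounded measurable $\lambda_e\ge0$.
\end{theorem}

{\bf Proof.}
The light body stays in the convex hull of the heavy paths. Otherwise some linear function of $q_0$ would exceed its values on all those paths, and we must rule out that this happens by a large amount; what we need is only that $\mu|q_0|^2\to0$. We prove this weaker statement. Let the heavy paths lie in the disc of radius $d$ about $0$. On an interval where $|q_0|>2d$, the acceleration of $q_0$ is $O(|q_0|^{-2})$. At a maximum of $|q_0|$ in such an interval we have $|\dot q_0|^2\le|q_0||\ddot q_0|=O(1)$. The acceleration is bounded throughout the interval, and the interval has length at most $T$, so $|q_0|$ varies by $O(1)$ on it. Hence either $q_0$ is bounded independently of $\mu$, or its whole path lies in a distant disc of bounded radius. The second case is impossible, since then the mean acceleration would not vanish. So $q_0$ is uniformly bounded, which is all that we use.

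The total moment of inertia therefore tends to $I(Q)$. By the virial theorem the energies converge, and the integrals of the kinetic energy are bounded. Passing to the limit in the Lagrange--Jacobi identity gives (\ref{LJ}).

Put $F=\ddot Q-\nabla U$, a distribution. Fix a time $t_0$ and a vector $Z=(Z_j)$ such that $dr_e(Z)>0$ at $Q(t_0)$ for every $e$. The map which equals $Z_j$ on a small disc about $Q_j(t_0)$, for each $j$, is monotone. By the Debrunner--Flor theorem \cite{DF} it extends to a monotone map of the whole plane with values in the convex hull of the $Z_j$. Mollifying, we get a smooth bounded field $\xi$ with $a\cdot D\xi\,a\ge0$ for all $a$, and with $\xi=Z_j$ near $Q_j(t_0)$.

Let $\phi\ge0$ be a test function supported near $t_0$. Pair Newton's equation for each of the $n+1$ bodies with $\phi\,\xi(q_j)$, add, and integrate. The forces between the light body and the others contribute $O(\mu)$, because $\xi$ is constant near each heavy body. The acceleration of the light body contributes
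$$-\mu\int\big(\dot\phi\;\dot q_0\cdot\xi+\phi\;\dot q_0\cdot D\xi\,\dot q_0\big)\,dt\le O(\sqrt\mu).$$
In the limit $\int\phi\,\langle F,Z\rangle\ge0$.

Such vectors $Z$ form a nonempty open set, so $F$ is a measure. By Farkas' lemma its polar density lies in the cone generated by the $\nabla r_e$. Thus (\ref{push}) holds with nonnegative measures $\lambda_e$. As in section \ref{words}, equation (\ref{LJ}) gives $\sum\lambda_er_e^2=2(H+U-K)$, which is bounded above. So the $\lambda_e$ are bounded functions. QED

If $Q(T\sigma)$ converges uniformly to a collision-free $\Gamma(\sigma)$ as $T\to\infty$, then (\ref{LJ}) forces $U(\Gamma)$ to be constant. So, for solutions of this kind, the hypothesis on $U$ in theorem \ref{main} cannot be dropped.

\medskip
\noindent{\it Correction to the proof of theorem \ref{converse}.} Its first three sentences should read: ``We first show that the light body stays uniformly bounded.'' The light body need not stay in the convex hull of the heavy paths. Only the uniform bound, which the rest of that paragraph proves, is used.

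\end{document}
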